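\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\analytic}{{\mathbf{\Sigma}_1^1}}
\newcommand{\coanalytic}{{\mathbf{\Pi}_1^1}}
\newcommand{\borel}{{\mathbf{\Delta}_1^1}}
\newcommand{\baire}{{{}^\omega\omega}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{Why Is a Relation with Borel Sections Borel Somewhere?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a $\sigma$-ideal on the reals whose forcing $\bbP_I$ is proper. From infinitely many Woodin cardinals with a measurable above them, Chan and Magidor proved that a relation in $L(\bbR)$ with $\borel$ sections is $\borel$ over some $I^+$ $\borel$ set, and likewise for $\analytic$ and $\coanalytic$. They reached the same conclusion for all relations in $\mathsf{ZF} + \mathsf{DC} + \mathsf{AD}_\bbR + V = L(\mathscr{P}(\bbR))$. Here both theorems are derived from one unfolded Banach--Mazur game, with no argument about generic extensions or absoluteness. The proof does not need $V = L(\mathscr{P}(\bbR))$.
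\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

This paper is about the following problem:

\begin{question}\label{first question}
If each class of an equivalence relation on $\baire$ is simple, must the relation itself be simple on a large set?
\end{question}

Simple will mean Borel ($\borel$), analytic ($\analytic$), or coanalytic ($\coanalytic$). Large will mean $I^+$, that is, outside a given $\sigma$-ideal $I$. The $I^+$ $\borel$ sets ordered by inclusion form a forcing $\bbP_I$, which will be assumed proper. For analytic equivalence relations, Kanovei, Sabok, and Zapletal posed the problem in this form:

\begin{question}\label{precise question}
(\cite{KSZ}, Question 4.28) Suppose $\bbP_I$ is proper, $B \in \bbP_I$, and each class of $E$ is $\borel$. Can $B$ be shrunk to some $C \in \bbP_I$ for which $E \upharpoonright C = E \cap (C \times C)$ is $\borel$?
\end{question}

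For $\analytic$ and $\coanalytic$ relations, Chan \cite{Chan} answered yes using sharps, and Drucker \cite{Drucker} did so using a measurable cardinal. In $L$, there is a $\mathbf{\Delta}^1_2$ counterexample \cite{Chan}. Chan and Magidor \cite{CM} then gave a positive answer for all equivalence relations in $L(\bbR)$ from large cardinals, and for all equivalence relations whatsoever from $\mathsf{ZF} + \mathsf{DC} + \mathsf{AD}_\bbR + V = L(\mathscr{P}(\bbR))$. Their results apply to arbitrary binary relations, which is how the journal version \cite{CM2} states the first of them.

This paper gives a short proof of both theorems in that generality. Throughout, $\Gamma$ is any one of $\analytic$, $\coanalytic$, $\borel$, and the sections of $R \subseteq \baire \times \baire$ are the sets $R_x = \{y : (x,y) \in R\}$.

\medskip
\noindent\textbf{Theorem \ref{L(R) theorem}.} $(\mathsf{ZFC})$ Assume that some measurable cardinal lies above infinitely many Woodin cardinals. If $\bbP_I$ is proper and $R \in L(\bbR)$ has all its sections in $\Gamma$, then each $B \in \bbP_I$ has a subset $C \in \bbP_I$ with $R \cap (C \times \baire) \in \Gamma$.

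\medskip
\noindent\textbf{Theorem \ref{ADR theorem}.} $(\mathsf{ZF} + \mathsf{DC} + \mathsf{AD}_\bbR)$ If $\bbP_I$ is proper and $R$ has all its sections in $\Gamma$, then each $B \in \bbP_I$ has a subset $C \in \bbP_I$ with $R \cap (C \times \baire) \in \Gamma$.

\medskip
The sections of an equivalence relation $E$ are its classes, so a further intersection with $\baire \times C$ gives $E \upharpoonright C \in \Gamma$.

The argument of \cite{CM} finds a code for the section $R_g$ inside a generic extension $M[g]$ of a countable model, and plays a game there. It has to show that the code exists in $M[g]$, that it is correct in $V$, and that a tree for $R$ stays homogeneous after forcing. This takes generic absoluteness, iterated Martin--Solovay trees, and the lifting of measures. Under $\mathsf{AD}_\bbR$, it also takes tree representation theorems of Martin and Woodin and an embedding theorem of Neeman and Norwood.

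All of these steps are avoided here by asking a player to produce the code. Two players build a real $x$ by a Banach--Mazur game on $\bbP_I$, while Player 2 spells out a code for $R_x$. Any winning strategy can be steered toward any generic real in the set last played. So Player 1 cannot win, since Player 2 could choose the real and its code in advance. Steering a winning strategy of Player 2 then gives a Borel choice of codes on the generic reals. What remains is the determinacy of the game. Under $\mathsf{AD}_\bbR$, this is an instance of the axiom. In $\mathsf{ZFC}$, it follows quickly from the standard theorem that the sets of reals in $L(\bbR)$ are homogeneously Suslin. That theorem, which \cite{CM} also quotes, is the only deep result used for Theorem \ref{L(R) theorem}.

Each ingredient has a history. The closest work is that of Ikegami (\cite{Ikegami}, Section 3), who used the Banach--Mazur game on $\bbP_I$ to prove from $\mathsf{ZF} + \mathsf{DC} + \mathsf{AD}_\bbR$ that all sets of reals are $I$-regular. Lemma \ref{steering} is his density argument, adapted to the unfolded game. Unfolding, in which a player also plays a witness, is due to Solovay; see \cite{Kechris}, Section 21, and, for tree forcings, \cite{Lowe}. Borel uniformization on $I^+$ sets was studied by Zapletal (\cite{Zapletal}, Proposition 2.3.4), and M\"uller and Schlicht \cite{MS} characterized its projective case by generic absoluteness. Drucker \cite{Drucker2} observed that such uniformization for $\mathbf{\Pi}^1_2$ sets answers Question \ref{precise question} for analytic $E$. Lemma \ref{determinacy} is Martin's method of averaging a strategy (\cite{Martin}, \cite{MartinSteel}), which \cite{CM} applies to a different game. The contribution here is to combine these so that no transfer between models is left to do.

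Section \ref{Basics} fixes the terminology for generic reals. Section \ref{The Game} proves canonicalization from the determinacy of the game. Section \ref{L(R) section} obtains this determinacy from large cardinals, and Section \ref{ADR section} obtains it from $\mathsf{AD}_\bbR$. The projective, $\Hom_{<\lambda}$, and comeager versions found in \cite{CM} are recovered along the way.

\section{Basics}\label{Basics}

The base theory is $\mathsf{ZF} + \mathsf{DC}$, and reals are elements of $\baire$. Fix a $\sigma$-ideal $I$ on $\baire$. Members of $\bbP_I$ are called conditions.

Fix also a $\analytic$ set $U \subseteq \baire \times \baire$ such that every $\analytic$ subset of $\baire$ is $U_p$ for some real $p$. In particular, every condition has this form. Two further classical facts will be used: $\analytic$ is closed under Borel preimages and finite intersections, and a set which is both $\analytic$ and $\coanalytic$ is Borel. (See \cite{Kechris}, Section 14.)

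\begin{definition}\label{generic}
Let $\Xi$ be a sufficiently large cardinal. A \emph{model} is a countable $M \prec V_\Xi$ with $I, \bbP_I, U \in M$. The set of \emph{generic reals} over $M$ is the $\borel$ set
$$\Gen(M) = \bigcap \Big\{ \bigcup (\calD \cap M) : \calD \in M \text{ is a dense subset of } \bbP_I \Big\}.$$
\end{definition}

By $\mathsf{DC}$, any finitely many elements of $V_\Xi$ lie in a model. Properness of $\bbP_I$ gives, for each model $M$ and each $B \in \bbP_I \cap M$, a master condition below $B$. This is a condition $Q \subseteq B$ such that $\calD \cap M$ is predense below $Q$ for every dense $\calD \in M$. Properness is used only through the following fact.

\begin{fact}\label{many generics}
(\cite{Zapletal}, Proposition 2.2.2) If $\bbP_I$ is proper, $M$ is a model, and $B \in \bbP_I \cap M$, then $B \cap \Gen(M) \in \bbP_I$.
\end{fact}

\begin{proof}
Let $Q \subseteq B$ be a master condition. For dense $\calD \in M$, the $\borel$ set $Q \setminus \bigcup(\calD \cap M)$ is disjoint from every member of $\calD \cap M$, so by predensity it belongs to $I$. There are countably many such $\calD$. Hence $Q \setminus \Gen(M) \in I$, and so $Q \cap \Gen(M) \notin I$.
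\end{proof}

\section{The Game}\label{The Game}

\begin{definition}\label{game}
For $D \subseteq \baire \times \baire$ and $B \in \bbP_I$, the game $G(D,B)$ is played as follows:
$$\begin{array}{c|ccccc}
\text{Player 1} & p_0, x(0) & & p_1, x(1) & & \cdots \\
\hline
\text{Player 2} & & q_0, z(0) & & q_1, z(1) & \cdots
\end{array}$$
Here $p_n, q_n \in \baire$ and $x(n), z(n) \in \omega$. The moves must satisfy:

\noindent (1) The sets $U_{p_n}$ and $U_{q_n}$ are conditions, and $B \supseteq U_{p_0} \supseteq U_{q_0} \supseteq U_{p_1} \supseteq U_{q_1} \supseteq \cdots$.

\noindent (2) Every $w \in U_{p_n}$ has $w(n) = x(n)$.

\noindent Player 2 wins exactly when $(x,z) \in D$.
\end{definition}

A move $(p,k)$ is said to play the set $U_p$ and the digit $k$. Positions are finite sequences of legal moves. A legal move always exists, since $I$ is a $\sigma$-ideal. The real $x$ is not required to belong to the sets played.

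The first lemma says that the opponent of a winning strategy can keep a given generic real inside the sets played.

\begin{lemma}\label{steering}
Let $\sigma$ be a winning strategy for either player in $G(D,B)$. Let $M$ be a model with $B, \sigma \in M$, and let $g \in B \cap \Gen(M)$. Suppose $s \in M$ is a position following $\sigma$, at which the opponent of $\sigma$ is to move in round $n$, and $g$ belongs to every set played in $s$. Let $k = g(n)$ if the opponent is Player 1, and let $k \in \omega$ be arbitrary otherwise.

Then there is $p \in M$ such that $(p,k)$ is legal at $s$ and $\sigma$ answers it with a set containing $g$.
\end{lemma}

\begin{proof}
Let $A$ be the last set played in $s$, or $B$ if $s$ is empty. If the opponent is Player 1, replace $A$ by $\{w \in A : w(n) = k\}$. Then $g \in A \in M$, and $(p,k)$ is legal exactly when $U_p$ is a condition contained in $A$.

Let $\calD \in M$ consist of the conditions disjoint from $A$, together with the sets with which $\sigma$ answers the legal moves $(p,k)$. This set is dense. Indeed, given a condition $Q$, one of $Q \setminus A$ and $Q \cap A$ is a condition. In the first case, $Q \setminus A \in \calD$. In the second, $Q \cap A$ can be played, and the answer is a member of $\calD$ contained in $Q$.

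So $g$ belongs to some member of $\calD \cap M$. Since $g \in A$, this member is the answer to a legal move $(p,k)$. By elementarity, $p$ can be found in $M$.
\end{proof}

After this move and its answer, the position is again in $M$, it follows $\sigma$, and all its sets contain $g$. So the lemma can be applied in every round.

\begin{theorem}\label{uniformization}
Suppose $\bbP_I$ is proper, $B \in \bbP_I$, every section of $D$ is nonempty, and $G(D,B)$ is determined. Then there are a condition $C \subseteq B$ and a Borel function $f : C \rightarrow \baire$ with $(g,f(g)) \in D$ for all $g \in C$.
\end{theorem}

\begin{proof}
Let $\sigma$ be a winning strategy, and let $M$ be a model with $B, \sigma \in M$.

\medskip
\noindent\underline{Claim}: $\sigma$ is a strategy for Player 2.

Proof of Claim: Suppose it is a strategy for Player 1. Its opening set $U_{p_0}$ is in $M$, so Fact \ref{many generics} gives some $g \in U_{p_0} \cap \Gen(M)$. Choose $z$ with $(g,z) \in D$. By Lemma \ref{steering}, Player 2 can play the digits $z(0), z(1), \ldots$ against $\sigma$ while keeping $g$ in every set played. Rule (2) then gives $x = g$. So Player 2 wins this play, a contradiction.

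\medskip
Let $C = B \cap \Gen(M)$, which is a condition by Fact \ref{many generics}. List the reals of $M$ in order type $\omega$. Given $g \in C$, let Player 1 play $(p,g(n))$ in round $n$, where $p$ is the first real on the list such that this move is legal and $\sigma$ answers it with a set containing $g$. Lemma \ref{steering} provides such a $p$. Let $f(g)$ be the sequence of digits played by $\sigma$. Since $\sigma$ wins, $(g,f(g)) \in D$.

To see that $f$ is Borel, consider the positions $s \in M$ which follow $\sigma$ and consist of complete rounds. Let $C_s$ be the set of $g \in C$ whose play passes through $s$, so $C_\emptyset = C$. Suppose $t$ extends $s$ by round $n$, in which Player 1 plays $(p,k)$. Then $C_t$ consists of those $g \in C_s$ with $g(n) = k$ which lie in the answer to $(p,k)$, but not in the answer to any legal $(p',k)$ with $p'$ listed before $p$. By induction, each $C_s$ is $\borel$. Each set $\{g \in C : f(g)(n) = m\}$ is a countable union of sets $C_s$.
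\end{proof}

\begin{definition}\label{codes}
For $R \subseteq \baire \times \baire$, let $\neg R$ be its complement and let
$$D(R) = \{(x,z) : R_x = U_z\} = \{(x,z) : (\forall y)((x,y) \in R \Leftrightarrow (z,y) \in U)\}.$$
\end{definition}

\begin{theorem}\label{canonicalization}
Suppose $\bbP_I$ is proper, and $G(D(R),B)$ and $G(D(\neg R),B)$ are determined for all $B \in \bbP_I$. If $R$ has all its sections in $\Gamma$, then each $B \in \bbP_I$ has a subset $C \in \bbP_I$ with $R \cap (C \times \baire) \in \Gamma$.
\end{theorem}

\begin{proof}
If $\Gamma = \analytic$, then every section of $D(R)$ is nonempty. With $C$ and $f$ from Theorem \ref{uniformization},
$$R \cap (C \times \baire) = \{(x,y) : x \in C \wedge (f(x),y) \in U\},$$
which is $\analytic$. If $\Gamma = \coanalytic$, apply this to $\neg R$ and take the complement within $C \times \baire$. If $\Gamma = \borel$, apply the first case to get $C' \subseteq B$, and then the second to get $C \subseteq C'$. The set $R \cap (C \times \baire)$ is then both $\analytic$ and $\coanalytic$.
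\end{proof}

\section{Canonicalization for Relations in $L(\bbR)$}\label{L(R) section}

This section takes place in $\mathsf{ZFC}$. The rules of $G(D,B)$ depend on $I$, which need not be definable in any way. This does no harm, since the usual determinacy proof for homogeneously Suslin sets is indifferent to the rules.

\begin{definition}\label{homogeneous}
A set $D \subseteq \baire \times \baire$ is \emph{homogeneously Suslin} if there are an ordinal $\gamma$, a tree $T$ on $\omega \times \omega \times \gamma$, and countably complete ultrafilters $\mu_{u,v}$ on ${}^n\gamma$, for $n \in \omega$ and $u,v \in {}^n\omega$, which cohere under restriction and satisfy:

\noindent (i) $D = \{(x,z) : (\exists \alpha \in {}^\omega\gamma)((x,z,\alpha) \in [T])\}$, where $[T]$ is the set of infinite branches of $T$.

\noindent (ii) The set $T^{u,v} = \{a : (u,v,a) \in T\}$ belongs to $\mu_{u,v}$.

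\noindent (iii) If $(x,z) \in D$ and $A_n \in \mu_{x \upharpoonright n, z \upharpoonright n}$ for all $n$, then some $\alpha \in {}^\omega\gamma$ has $\alpha \upharpoonright n \in A_n$ for all $n$.

The definition for other finite powers of $\baire$ is the same. A set is in $\Hom_{<\lambda}$ if, for each $\kappa < \lambda$, it has such a representation with $\kappa$-complete ultrafilters.
\end{definition}

\begin{lemma}\label{determinacy}
If $D$ is homogeneously Suslin, then $G(D,B)$ is determined for every $B \in \bbP_I$.
\end{lemma}

\begin{proof}
Fix $T$ and $(\mu_{u,v})$ as above. Let $G^*$ be played like $G(D,B)$, except that Player 2 adds an arbitrary ordinal $\alpha(n) < \gamma$ to the move of round $n$, and wins exactly when $(x,z,\alpha) \in [T]$. This game is closed, so it is determined by the Gale--Stewart theorem \cite{GS}. If Player 2 wins $G^*$, then by (i), Player 2 wins $G(D,B)$ by keeping the ordinals private.

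Suppose instead that Player 1 wins $G^*$ by $\sigma^*$, which may be taken to give a legal move at every position where Player 1 is to move. Let $s$ be a position of $G(D,B)$ with $n$ complete rounds, in which the players have played the digits $u,v \in {}^n\omega$. For $a \in {}^n\gamma$, let $\sigma^*(s,a)$ be the move of $\sigma^*$ at the position obtained by adding the ordinals $a$ to $s$. A move consists of countably many integers. By countable completeness, each of them is constant for $\mu_{u,v}$-almost all $a$, and hence so is the entire move. Call this constant move $\sigma(s)$. It is legal at $s$, and by (ii),
$$A_s = \{a \in T^{u,v} : \sigma^*(s,a) = \sigma(s)\} \in \mu_{u,v}.$$

Consider a play following $\sigma$, and let $s_n$ be its first $n$ rounds. If its outcome $(x,z)$ were in $D$, then (iii) would give $\alpha$ with $\alpha \upharpoonright n \in A_{s_n}$ for all $n$. Adding $\alpha$ would produce a play of $G^*$ which follows $\sigma^*$ and has $(x,z,\alpha) \in [T]$. This is impossible, so $\sigma$ is winning for Player 1.
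\end{proof}

The large cardinals enter only through the next fact. Theorem \ref{L(R) theorem} needs just its first part.

\begin{fact}\label{large cardinals}
(Martin--Steel, Woodin) Let $\lambda$ be a limit of Woodin cardinals.

\noindent (a) If some cardinal above $\lambda$ is measurable, then every subset of $\baire \times \baire$ in $L(\bbR)$ is homogeneously Suslin.

\noindent (b) $\Hom_{<\lambda}$ contains the projective sets and is closed under finite Boolean operations, continuous preimages, and real quantifiers.
\end{fact}

\begin{proof}
See \cite{MartinSteel}, \cite{Larson} Section 3.3, and \cite{Steel}.
\end{proof}

\begin{theorem}\label{L(R) theorem}
Assume that some measurable cardinal lies above infinitely many Woodin cardinals. If $\bbP_I$ is proper and $R \in L(\bbR)$ has all its sections in $\Gamma$, then each $B \in \bbP_I$ has a subset $C \in \bbP_I$ with $R \cap (C \times \baire) \in \Gamma$.
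\end{theorem}

\begin{proof}
The sets $D(R)$ and $D(\neg R)$ are defined from $R$ and $U$ by a real quantifier, so they belong to $L(\bbR)$. By Fact \ref{large cardinals}(a), with $\lambda$ the supremum of the first $\omega$ Woodin cardinals, they are homogeneously Suslin. Apply Lemma \ref{determinacy} and Theorem \ref{canonicalization}.
\end{proof}

\begin{theorem}\label{Hom theorem}
Assume only that $\lambda$ is a limit of Woodin cardinals. Then Theorem \ref{L(R) theorem} holds with $\Hom_{<\lambda}$ in place of $L(\bbR)$. In particular, it holds for projective $R$.
\end{theorem}

\begin{proof}
Use Fact \ref{large cardinals}(b) in the preceding proof.
\end{proof}

\section{Canonicalization for All Relations}\label{ADR section}

A well-ordering of the reals yields a negative answer to Question \ref{precise question} for arbitrary equivalence relations (see \cite{CM}), so the axiom of choice is now dropped. The axiom $\mathsf{AD}_\bbR$ says that every game of length $\omega$ with real moves is determined.

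\begin{theorem}\label{ADR theorem}
$(\mathsf{ZF} + \mathsf{DC} + \mathsf{AD}_\bbR)$ If $\bbP_I$ is proper and $R$ has all its sections in $\Gamma$, then each $B \in \bbP_I$ has a subset $C \in \bbP_I$ with $R \cap (C \times \baire) \in \Gamma$.
\end{theorem}

\begin{proof}
Regard a move $(p,k)$ as the real $\langle k \rangle^\frown p$, and let the first player to make an illegal move lose. Every $G(D,B)$ is then a game with real moves, so it is determined. Apply Theorem \ref{canonicalization}.
\end{proof}

For the meager ideal, almost all of $B$ can be kept.

\begin{theorem}\label{meager theorem}
$(\mathsf{ZF} + \mathsf{DC} + \mathsf{AD}_\bbR)$ If $R$ has all its sections in $\Gamma$, then each nonmeager $\borel$ set $B$ has a $\borel$ subset $C$ with $B \setminus C$ meager and $R \cap (C \times \baire) \in \Gamma$.
\end{theorem}

\begin{proof}
Let $I$ be the meager ideal, $M$ a model, and $\calD \in M$ dense. Consider the basic open sets in which some member of $\calD$ is comeager. Their union is dense, because $\calD$ is dense and $\borel$ sets have the Baire property. For each of them, elementarity gives such a member in $\calD \cap M$. So $\bigcup(\calD \cap M)$ is comeager.

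It follows that $\calD \cap M$ is predense, so $\bbP_I$ is proper, and that $\Gen(M)$ is comeager for every model $M$. The set $C$ constructed for Theorem \ref{ADR theorem} is the intersection of $B$ with one or two sets of the form $\Gen(M)$. Hence $B \setminus C$ is meager.
\end{proof}

\end{document}
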